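\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\sx}{\mathsf{x}}
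\newcommand{\sy}{\mathsf{y}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\wY}{\widetilde Y}

\begin{document}

\title[Long-time deviations for stochastic Volterra systems]{Long-time large and moderate deviations, and a phase transition, for stochastic Volterra systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove large and moderate deviations principles over long time horizons for nonlinear, elliptic, mean-reverting stochastic Volterra equations with singular kernels and power-law memory. No affine, Gaussian or contractive structure is required. The results include a Donsker--Varadhan principle and a pathwise principle for fully coupled slow--fast Volterra systems. The picture differs from the Markovian one: for every Hurst index $H<1/2$, the limiting cumulant generating function of a smooth bounded observable can fail to be differentiable. As an application we obtain the large-maturity smile of non-affine rough volatility models.
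\end{abstract}
\maketitle

\section{Introduction}

We are concerned with rare events over long time intervals for the mean-reverting stochastic Volterra equation (SVE)
\begin{equation}\label{eq:intro}
Y_t=y_0+\int_0^tK(t-s)\big(b(Y_s)-\kappa Y_s\big)\D s+\int_0^tK(t-s)\sigma(Y_s)\D W_s,\qquad t\ge0,
\end{equation}
where $\kappa>0$ and $W$ is a multidimensional Brownian motion. The kernel may be singular at the origin and non-integrable at infinity. The main example is the Riemann--Liouville kernel
\begin{equation}\label{eq:RL}
K(t)=t^{H-1/2}/\Gamma(H+\tfrac12),\qquad H\in(0,\tfrac12],
\end{equation}
which for $H<\frac12$ underlies rough volatility modelling~\cite{ALP,ER,GJR}.

Over a bounded horizon the theory is well developed. Zhang~\cite{Zhang} obtained a small-noise large deviations principle (LDP) for singular kernels. Jacquier and Pannier~\cite{JP} proved a pathwise LDP and a moderate deviations principle (MDP) for a broad class of Volterra systems, and deduced short-maturity asymptotics of the implied volatility. Two other classical regimes, long maturity and fast mean reversion, depend on different rare events, namely atypical values of time averages $\frac1T\int_0^Tf(Y_t)\D t$. For Markov processes these are described by the theory of Donsker and Varadhan~\cite{DV75}, by its moderate counterpart~\cite{Wu}, and by large deviations for slow--fast systems~\cite{DS,FFK,FW,Ver}.

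Much less is known for~\eqref{eq:intro}. Forde, Gerhold and Smith~\cite{FGS} treated the rough Heston model at large times through its Riccati equation, and Gaussian processes have their own theory~\cite{DV85}. Stationary regimes of affine Volterra processes were constructed in~\cite{FJ,JPS}. For nonlinear equations, laws of large numbers and central limit theorems hold under contraction-type conditions~\cite{BBCF}, and exponential ergodicity holds for exponentially decaying kernels~\cite{Ham26}. For slow--fast systems with fractional noise, the LDP of~\cite{GG} has a Markovian fast variable, while~\cite{LS} allows a fractional one and proves averaging. A related LDP for nonlinear Hawkes processes is in~\cite{Zhu}. We know of no long-time LDP or MDP for a non-affine, non-Gaussian equation with the kernel~\eqref{eq:RL} and $H<\frac12$. The basic obstacle is that even the linear equation forgets $y_0$ at the non-integrable rate $t^{-H-1/2}$, so there is no spectral gap to work with.

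We prove three results. In the first two, $b$ and $\sigma$ are bounded Lipschitz functions of arbitrary size and $\sigma$ is uniformly elliptic. In particular the drift may have many stable equilibria.

First, Theorem~\ref{thm:LDP} gives a pathwise LDP for a slow Volterra equation fully coupled to a fast one. The slow noise may be degenerate. The Donsker--Varadhan principle for~\eqref{eq:intro} is a corollary.

Second, Theorem~\ref{thm:MDP} gives Gaussian concentration, a functional central limit theorem and a pathwise MDP on the whole moderate range, for every $H>0$. It rests on the fact that, although the whole past is forgotten slowly, the effect of a perturbation localised in time is summable (Proposition~\ref{prop:response}).

Third, Theorem~\ref{thm:PT} shows that roughness changes the nature of the answer. For every $H<\frac12$, and already for the linear equation, the function $p\mapsto\lim\frac1T\log\bE\exp(p\int_0^Tf(Y_t)\D t)$ can have a corner although $f$ is smooth, bounded and increasing. For $H=\frac12$ it is analytic. Hence the G\"artner--Ellis theorem cannot yield Theorem~\ref{thm:LDP}, and the large-maturity smile of a rough model with analytic coefficients need not be analytic.

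As in~\cite{JP}, we start from the control representation of Bou\'e and Dupuis~\cite{BD}. The feedback that makes one solution follow another is the generalised coupling of Hairer, Mattingly and Scheutzow~\cite{HMS}, used for SVEs by Hamaguchi~\cite{Ham24}. The condition $H>0$ enters through the square-integrability of $t^{-H-1/2}$, as in the uniqueness criterion of Johansson and \"Oberg~\cite{JO} for chains with infinite memory. The passage from Proposition~\ref{prop:response} to the MDP is a martingale approximation in the spirit of~\cite{DMPU}. The phase transition is of the kind found for one-dimensional long-range Gibbs measures in~\cite{Dyson,OS}. We prove it with the infrared bounds of~\cite{FILS,FSS}, used to force a discontinuity as in~\cite{BC}.

Our assumptions exclude square-root and unbounded diffusion coefficients, and the MDP is proved only without feedback from the slow variable.

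Section~\ref{sec:frame} sets out the assumptions. Section~\ref{sec:main} contains the three theorems, and Section~\ref{sec:rvol} applies them to implied volatility. The technical lemmas are proved in the appendices.

\section{General framework}\label{sec:frame}

\subsection{Notations}
We write $\cW^\ell:=\mathcal C([0,1]:\bR^\ell)$, with the supremum norm, and $(K*\D Z)_t:=\int_0^tK(t-s)\D Z_s$. The norm $\|\cdot\|_{L^q}$ applies to functions of time and $\|\cdot\|_q$ to random variables. Standard deviation and relative entropy are denoted by $\sd$ and $\Ent$. Rate functions have compact level sets. Constants $C$ may change from line to line and never depend on the time horizon.

A random variable $\Xi$ is \emph{$c$-sub-Gaussian} if $\|\Xi\|_q\le c\sqrt q$ for all $q\ge2$. For centred $\Xi$ this is equivalent, up to a universal factor in $c$, to $\log\bE\,\E^{\theta\Xi}\le c^2\theta^2$ for all $\theta$. We use the Burkholder--Davis--Gundy (BDG) inequality with its constant $C\sqrt q$. We also use Kolmogorov's criterion in this form: if $\|\Xi_t-\Xi_s\|_q\le c|t-s|^\beta$ on $[0,1]$ and $q\ge4/\beta$, then the $\beta/2$-H\"older seminorm of $\Xi$ has $q$-norm at most $C_\beta c$.

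\subsection{Framework}
For $T\ge1$, $t\in[0,1]$ and $s\in[0,T]$, consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
X^T_t&=x_0+\frac1T\int_0^{Tt}K_0\Big(t-\frac rT\Big)\Big[f(X^T_{r/T},Y_r)\D r+\varsigma(X^T_{r/T},Y_r)\D W_r\Big],\\
Y_s&=\int_0^sK(s-r)\Big[\big(b(X^T_{r/T},Y_r)-\kappa Y_r\big)\D r+\sigma(X^T_{r/T},Y_r)\D W_r\Big],
\end{aligned}
\end{equation}
with values in $\bR^\ell\times\bR^d$, where $W$ is $m$-dimensional and $\kappa>0$. The first line is an SVE with noise of size $T^{-1/2}$, and the second runs $T$ times faster. A translation of $Y$ reduces any initial value $y_0$ to zero. Our assumptions are the following.
\begin{enumerate}[{\bfseries H1.}]
\item $K$ is a diagonal matrix with completely monotone entries, and $\int_0^h|K(t)|^2\D t=O(h^\varpi)$ as $h\downarrow0$ for some $\varpi>0$.
\item $b,\sigma,f,\varsigma$ are bounded and Lipschitz continuous, and $\sigma\sigma^\top$ is uniformly positive definite.
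\item $K_0\in L^2([0,1]:\bR^{\ell\times\ell})$ and $\int_0^h|K_0(t)|^2\D t+\int_0^{1-h}|K_0(t+h)-K_0(t)|^2\D t=O(h^\varpi)$.
\end{enumerate}
The system then has a unique continuous strong solution~\cite[Theorem 3.3]{ALP}. We call it \emph{autonomous} if the coefficients do not depend on $x$.

For $\lambda>0$ let $R_\lambda$ solve $R_\lambda+\lambda K*R_\lambda=K$, and put $R:=R_\kappa$. The entries of $R_\lambda$ are completely monotone with integral at most $1/\lambda$~\cite[Theorem 5.3.1]{GLS}. So entrywise $0\le R_\lambda(t)\le K(t)\wedge(\lambda t)^{-1}$, and $R\in L^1\cap L^2(\bR_+)$. The identity $R_{\kappa+\lambda}+\lambda R*R_{\kappa+\lambda}=R$ then gives
\begin{equation}\label{eq:Rsmall}
0\le R_{\kappa+\lambda}\le R,\qquad R_{\kappa+\lambda}\to0\ \text{ pointwise as }\lambda\uparrow\infty.
\end{equation}
By variation of constants~\cite[Lemma 2.5]{ALP}, the fast equation is equivalent to $Y=R*(b\,\D s+\sigma\,\D W)$. In the same way, for an It\^o process $Z$,
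\begin{equation}\label{eq:voc}
D=R*(\D Z-\lambda D\,\D s)\quad\Longleftrightarrow\quad D=R_{\kappa+\lambda}*\D Z.
\end{equation}
For moderate deviations we need a rate of decay.
\begin{enumerate}[{\bfseries H1.}]\setcounter{enumi}{3}
\item There is $H\in(0,\frac12]$ such that $|R(t)|\le Ct^{-3/2-H}$ for $t\ge1$.
\end{enumerate}

\begin{example}
For the kernel~\eqref{eq:RL} and $\alpha:=H+\frac12$, one has $R(t)=t^{\alpha-1}E_{\alpha,\alpha}(-\kappa t^\alpha)=O(t^{-1-\alpha})$, where $E_{\alpha,\alpha}$ is the Mittag-Leffler function. So {\bf H1} and {\bf H4} hold. They also hold for gamma kernels $t^{\alpha-1}\E^{-ct}$, and for systems with a different Hurst index in each component.
\end{example}

A \emph{control} is a progressively measurable process $u$ with $\bE\int|u_s|^2\D s<\infty$ on bounded intervals, defined on any filtered space carrying a Brownian motion $W$. We recall the following facts; see~\cite{BD,Fol,Leh}.

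\begin{lemma}[F\"ollmer, Bou\'e--Dupuis]\label{lem:ent}\
\begin{enumerate}[(i)]
\item Conditionally on $\cF_s$, the law of the increments of $W+\int_0^\cdot u_r\D r$ on $[s,t]$ has entropy at most $\frac12\bE[\int_s^t|u_r|^2\D r\,|\,\cF_s]$ relative to Wiener measure.
\item If $Q$ has finite entropy relative to Wiener measure on $[0,T]$, then under $Q$ the canonical process is a Brownian motion plus $\int_0^\cdot u_r\D r$, for a control with $\frac12\bE^Q\int_0^T|u_r|^2\D r$ equal to that entropy.
\end{enumerate}
\end{lemma}

We combine this with the entropy inequality $\int\Psi\,\D Q\le\Ent(Q|P)+\log\int\E^\Psi\D P$, which is an equality when $\D Q$ is proportional to $\E^\Psi\D P$. By Girsanov's theorem and pathwise uniqueness, a solution driven by $W+\int u$ is the image of this process under the solution map.

\section{Large and moderate deviations}\label{sec:main}

\subsection{Large deviations}
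For $x\in\bR^\ell$, let $Y^x$ solve the fast equation with $X^T$ replaced by $x$, and set
\[
A^x_T:=\int_0^T\big[f(x,Y^x_s)\D s+\varsigma(x,Y^x_s)\D W_s\big],\qquad\Lambda_T(x,p):=\frac1T\log\bE\,\E^{p\cdot A^x_T}.
\]
We drop $x$ from the notation in the autonomous case.

\begin{theorem}[Large deviations]\label{thm:LDP}
Under {\bf H1--H3}, $\Lambda_T$ converges locally uniformly to a function $\Lambda$ as $T\uparrow\infty$. Let $L(x,z):=\sup_p\{p\cdot z-\Lambda(x,p)\}$. Then $\{X^T\}$ satisfies an LDP in $\cW^\ell$ with speed $T$ and rate function
\[
I(\phi):=\inf\Big\{\int_0^1L(\phi_t,\zeta_t)\D t:\ \zeta\in L^2,\ \phi=x_0+K_0*\zeta\Big\}.
\]
\end{theorem}

If $f$ and $\varsigma$ do not depend on $y$, then $\Lambda=p\cdot f+\frac12|\varsigma^\top p|^2$ and $I$ is the rate function of~\cite{JP,Zhang}.

\begin{corollary}[Donsker--Varadhan principle]\label{cor:DV}
In the autonomous case, under {\bf H1} and {\bf H2}, $A_T/T$ satisfies an LDP with speed $T$ and rate function $L$. The occupation measure $\frac1T\int_0^T\delta_{Y_s}\D s$ satisfies an LDP in the weak topology, with speed $T$ and rate function
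\[
\mathcal J(\mu):=\sup\Big\{\int F\,\D\mu-\lim_{T\uparrow\infty}\frac1T\log\bE\,\E^{\int_0^TF(Y_s)\D s}:\ F\text{ bounded and Lipschitz}\Big\}.
\]
\end{corollary}

\subsubsection{Technical preliminary results}
The idea is that the memory of $Y$ can be erased, or restored, at widely spaced times for a small cost per unit time. We therefore work with approximate solutions. On $[0,T]$ we write $\bM[w]:=\frac1T\bE\int_0^Tw_s\D s$.

\begin{definition}
A \emph{trajectory} on $[0,T]$ is a triple $(\sx,\sy,u)$ of square-integrable progressively measurable processes with values in $\bR^\ell\times\bR^d\times\bR^m$. We set
\[
\D Z:=b(\sx,\sy)\D s+\sigma(\sx,\sy)(u\,\D s+\D W).
\]
Its \emph{velocity} is $z:=f(\sx,\sy)+\varsigma(\sx,\sy)u$, its \emph{defect} is $\Delta:=\sy-R*\D Z$, and its \emph{energy} is $\cE:=\bM[|u|^2]$. It is an \emph{$x$-trajectory} if $\sx\equiv x$ and $\Delta\equiv0$.
\end{definition}

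Lemma~\ref{lem:ent} gives the control formula
\begin{equation}\label{eq:control}
\Lambda_T(x,p)=\max\Big\{\bM\big[p\cdot z-\tfrac12|u|^2\big]:\ x\text{-trajectories on }[0,T]\Big\}.
\end{equation}
Hence $-C|p|\le\Lambda_T(x,p)\le C(|p|+|p|^2)$, and maximisers have energy at most $C(1+|p|^2)$.

Controls need not be uniformly square-integrable, so we truncate them at a well-chosen level. Given a trajectory and an integer $J\ge2$, let $M_0:=1$ and $M_{j+1}:=JM_j^2$. There is $j<J$ such that
\begin{equation}\label{eq:pigeon}
\bM\big[|u|^2\one_{M_j<|u|\le M_{j+1}}\big]\le\cE/J.
\end{equation}
Let $\hat u:=u\one_{|u|\le M_{j+1}}$, and let $\hat Z,\hat z,\hat\Delta$ correspond to $(\sx,\sy,\hat u)$. Given another slow process $\sx'$, the \emph{tracking trajectory} $(\sx',\sy',u')$ is the one with zero defect and control
\begin{equation}\label{eq:feedback}
u':=\hat u+(\sigma')^+\big(b-b'+(\sigma-\sigma')\hat u-\lambda D\big),\qquad D:=\sy'-R*\D\hat Z.
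\end{equation}
Here primed coefficients are evaluated at $(\sx',\sy')$, the others at $(\sx,\sy)$, and $\sigma^+:=\sigma^\top(\sigma\sigma^\top)^{-1}$. The next four lemmas are proved in Appendix~\ref{app:LDP}, under {\bf H1--H3}.

\begin{lemma}[Tracking]\label{lem:track}
There are $\lambda$ and $C$, depending only on $R$ and the coefficients, such that the tracking trajectory exists and, with $e:=|D|+(|\sx'-\sx|+|\hat\Delta|)\wedge1$:
\begin{enumerate}[(a)]
\item $|u'-\hat u|+|z'-\hat z|\le Ce+C(e\wedge1)|\hat u|$;
\item $\bM[we^2]\le C\bM[w|\sx'-\sx|^2]+C\bM[|\Delta|]+C\cE/M_{j+1}$ for every non-increasing $w:[0,T]\to[0,1]$;
\item $\bM[|u'-\hat u|^2+|z'-\hat z|^2]\le CM_j^2\,\bM[|\sx'-\sx|^2+|\Delta|]+C\cE/J$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Stability]\label{lem:stab}
For every trajectory on $[0,T]$, all $x,p\in\bR^\ell$ and all $J\ge2$,
\[
\bM\big[p\cdot z-\tfrac12|u|^2\big]\le\Lambda_T(x,p)+(1+|p|)\Big(CJ^{-1/2}(1+\cE)+C_J\,\bM\big[|\sx-x|^2+|\Delta|\big]\Big).
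\]
\end{lemma}

\begin{lemma}[Memory]\label{lem:mem}
There are numbers $\varrho_n\to0$ such that, for every trajectory on $[0,T]$ with $T\ge n$, the process $\Pi_s:=\int_0^{n\lfloor s/n\rfloor}R(s-r)\D Z_r$ satisfies $\bM[|\Pi|]\le\varrho_n(1+\cE)$.
\end{lemma}

\begin{lemma}[Bounds]\label{lem:bounds}
Suppose that $\Lambda_n\to\Lambda$ locally uniformly along some sequence of integers $n\uparrow\infty$, and define $L$ and $I$ from this limit. Then the whole family $\{X^T\}_{T\ge1}$ satisfies an LDP with speed $T$ and rate function $I$.
\end{lemma}

\subsubsection{Proofs of Theorem~\ref{thm:LDP} and Corollary~\ref{cor:DV}}
Apply Lemma~\ref{lem:stab} to a maximiser in~\eqref{eq:control} at another point $x'$. This shows that the functions $\Lambda_T$ are equicontinuous in $x$, locally uniformly in $p$. They are convex and locally uniformly bounded in $p$. By the Arzel\`a--Ascoli theorem they converge along a sequence of integers to some $\Lambda$, and Lemma~\ref{lem:bounds} gives the LDP.

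Now freeze the coefficients at $x$ and take for $K_0$ the identity. By Lemma~\ref{lem:bounds}, the contraction principle and Jensen's inequality, $A^x_T/T$ satisfies an LDP with rate function $L(x,\cdot)$. Varadhan's lemma gives $\lim_T\Lambda_T(x,p)=\sup_z\{p\cdot z-L(x,z)\}=\Lambda(x,p)$, locally uniformly by equicontinuity. This proves the theorem and the first part of the corollary.

A trajectory with zero defect has $\bM[|\sy|]\le C(1+\cE^{1/2})$. By Lemma~\ref{lem:ent}, $\log\bE\exp\int_0^T|Y_s|\D s\le CT$, so the occupation measures are exponentially tight. Take a countable measure-determining family of bounded Lipschitz functions, and apply the first part to its finite subfamilies with $\varsigma=0$. The Dawson--G\"artner theorem and the inverse contraction principle~\cite[Theorems 4.6.1 and 4.2.4]{DZ} give an LDP, with the supremum in $\mathcal J$ restricted to the span of the family. The restriction can be dropped, since the rate function is unique and any $F$ may be added to the family.\qed

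\subsection{Moderate deviations}
In this subsection the system is autonomous. For $h_T>0$ and the vector $\bar f$ below, set
\[
\eta^T_t:=\frac{A_{Tt}-Tt\bar f}{h_T\sqrt T},\qquad t\in[0,1].
\]

\begin{theorem}[Moderate deviations]\label{thm:MDP}
Under {\bf H1}, {\bf H2} and {\bf H4}, there are $\bar f\in\bR^\ell$ and a positive semi-definite matrix $\Sigma$ such that the following hold.
\begin{enumerate}[(i)]
\item For $T\ge1$ and $p\in\bR^\ell$, $|\bE A_T-T\bar f|\le CT^{(1-H)/2}$ and $\log\bE\,\E^{p\cdot(A_T-\bE A_T)}\le C|p|^2T$.
\item If $h_T\equiv1$, then $\eta^T$ converges in law to a Brownian motion with covariance $\Sigma$.
\item If $h_T\to\infty$ and $h_T/\sqrt T\to0$, then $\{\eta^T\}$ satisfies an LDP in $\cW^\ell$ with speed $h_T^2$ and rate function
\[
\psi\mapsto\inf\Big\{\frac12\int_0^1|w_t|^2\D t:\ \psi=\Sigma^{1/2}\int_0^\cdot w_t\D t\Big\}.
\]
\end{enumerate}
\end{theorem}

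By (i), $\Lambda$ is differentiable at the origin with gradient $\bar f$.

\subsubsection{The response to a perturbation}
For an \emph{input} $g\in E:=L^2_{\mathrm{loc}}(\bR_+:\bR^d)$, let $Y^g$ solve
\[
Y^g=g+R*\D Z,\qquad\D Z=b(Y^g)\D s+\sigma(Y^g)\D W.
\]
For integers $k\ge0$ put
\[
g_k(t):=g(k+t)+\tilde g_k(t),\qquad\tilde g_k(t):=\int_0^kR(k+t-r)\D Z_r.
\]
By pathwise uniqueness, $Y^g_{k+\cdot}$ is the solution with input $g_k$ driven by $W_{k+\cdot}-W_k$. Hence $(g_k)$ is a Markov chain on $E$, whose transition operator we call $\sP$. On bounded intervals, Gronwall's lemma shows that $Y^g$ and $g_k$ are Lipschitz in $g$ in mean square.

Let $|\delta|_\gamma^2:=\int_0^\infty(1+t)^{2\gamma}|\delta(t)|^2\D t$ and $\gamma_*:=(1+H)/2$. The BDG inequality and {\bf H4} give, uniformly in $g$,
\begin{equation}\label{eq:envelope}
\|\tilde g_k(t)\|_q\le C\sqrt q\,\min\big\{(1+t)^{-1/2-H},\,k(1+t)^{-3/2-H}\big\}.
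\end{equation}
By Minkowski's inequality, for $\gamma\in[0,1+H)\setminus\{H\}$ and $k\ge1$,
\begin{equation}\label{eq:moments}
|\tilde g_k|_\gamma\ \text{ is }\ C_\gamma k^{(\gamma-H)^+}\text{-sub-Gaussian}.
\end{equation}
Let $\cL_n$ be the set of bounded $\varphi:E\to\bR$ with $|\varphi(g)-\varphi(g')|\le\|g-g'\|_{L^2[0,n]}$. Let $\cU_{n,N}$ be the set of functions $U=\sum_{k=0}^N\sP^k\varphi_k$ with $\varphi_k\in\cL_n$. The following estimate is proved in Appendix~\ref{app:MDP}.

\begin{proposition}[Summable response]\label{prop:response}
Under {\bf H1}, {\bf H2} and {\bf H4}, for each $n$ there is $C_n$ such that, for all $N$, all $U\in\cU_{n,N}$ and all $g,\delta\in E$,
\[
|U(g+\delta)-U(g)|\le C_n|\delta|_{\gamma_*}.
\]
\end{proposition}

\subsubsection{Proof of Theorem~\ref{thm:MDP}}
\emph{Step 1: concentration and centring.} Let $F:=\sum_{k=0}^N\varphi_k(g_k)$ with $\varphi_k\in\cL_n$, and set $\varphi_k:=0$ for $k>N$. Then
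\begin{equation}\label{eq:Doob}
\sM_k:=\bE[F|\cF_k]=\sum_{i<k}\varphi_i(g_i)+U^{(k)}(g_k),\qquad U^{(k)}:=\sum_{i\ge0}\sP^i\varphi_{k+i}\in\cU_{n,N}.
\end{equation}
The increment $\sM_k-\sM_{k-1}$ equals $U^{(k)}(g_k)-\sP U^{(k)}(g_{k-1})$. It is conditionally $C_n$-sub-Gaussian, by Proposition~\ref{prop:response} and~\eqref{eq:moments} for one step. So for every input,
\begin{equation}\label{eq:conc}
F-\bE F\ \text{ is }\ C_n\sqrt N\text{-sub-Gaussian}.
\end{equation}
From now on the chain starts at $g=0$. A function $U\in\cU_{n,N}$ depends only on the restriction of the input to $[0,N+n]$. Proposition~\ref{prop:response} and~\eqref{eq:envelope} thus show that, uniformly in $k$,
\begin{equation}\label{eq:shift}
U(g_k)-U(0)\ \text{ is }\ C_nN^{(1-H)/2}\text{-sub-Gaussian}.
\end{equation}
For $\varphi\in\cL_n$ let $a_N:=\sum_{k<N}\bE\varphi(g_{kn})$. By~\eqref{eq:shift}, $|a_{N'+N}-a_{N'}-a_N|\le C_nN^{(1-H)/2}$ for all $N'$. Summing over $N'=0,N,2N,\dots$ shows that $a_N/N$ has a limit $\bar\varphi$, and that
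\begin{equation}\label{eq:centre}
|a_N-N\bar\varphi|\le C_nN^{(1-H)/2}.
\end{equation}

The components of $\varphi^f(g):=\bE\int_0^1f(Y^g_s)\D s$ are multiples of elements of $\cL_1$. Moreover $A_N-\sum_{k<N}\varphi^f(g_k)$ is a martingale with conditionally $C$-sub-Gaussian increments. So~\eqref{eq:conc} and~\eqref{eq:centre} prove (i), and the concentration bound holds for every input. Together with~\eqref{eq:shift}, and the BDG inequality on intervals of length at most one, they also give
\begin{equation}\label{eq:incr}
\|A_t-A_s-(t-s)\bar f\|_q\le C\sqrt{q(t-s)},\qquad0\le s\le t.
\end{equation}

\emph{Step 2: Laplace transforms.} Let $V_n(g)$ be the covariance matrix of $A_n$ for the input $g$. By Step 1, $|V_n|\le Cn$. Its entries are multiples of elements of $\cL_n$, so we may define $\Sigma_n:=\bar V_n/n$.

Fix a step function $p:[0,1]\to\bR^\ell$, on which constants may now depend. Put $\theta:=h_T/\sqrt T$, $N:=\lfloor T/n\rfloor$, $p_k:=p(kn/T)$ and
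\[
G:=\sum_{k<N}p_k\cdot(A_{(k+1)n}-A_{kn}),\qquad\Xi_k:=\bE[G|\cF_{(k+1)n}]-\bE[G|\cF_{kn}].
\]
The variable $\Xi_k$ is obtained by conditionally centring $p_k\cdot(A_{(k+1)n}-A_{kn})+U(g_{(k+1)n})$, where $U/C\in\cU_{1,Nn}$. By Proposition~\ref{prop:response} and~\eqref{eq:moments}, the second term, once centred, is conditionally $Cn^{(1-H)/2}$-sub-Gaussian, with $C$ independent of $n$. Therefore
\[
\Big|\log\bE[\E^{\theta\Xi_k}|\cF_{kn}]-\frac{\theta^2}2p_k^\top V_n(g_{kn})p_k\Big|\le C\theta^2n^{1-H/2}+C_n\theta^3.
\]
Let $\Gamma_T$ be the sum of these conditional cumulants. Apply~\eqref{eq:conc} and~\eqref{eq:centre} to $\sum_kp_k^\top V_n(g_{kn})p_k$. For large $T$, outside an event of probability at most $2\E^{-c_nT}$,
\[
\Big|h_T^{-2}\Gamma_T-\frac12\int_0^1p^\top\Sigma_np\,\D t\Big|\le Cn^{-H/2}.
\]
We have $\bE\,\E^{\theta(G-\bE G)-\Gamma_T}=1$ and $\Gamma_T\ge0$. By the Cauchy--Schwarz inequality, the exceptional event contributes at most $2\E^{C_nh_T^2-c_nT/2}=o(1)$ to this expectation and to $\bE\,\E^{\theta(G-\bE G)}$.

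Next, $h_T^2\int p\cdot\D\eta^T-\theta(G-\bE G)$ is $\theta$ times the sum of a constant $O(T^{(1-H)/2})$ and a $C_n$-sub-Gaussian variable. H\"older's inequality with an exponent close to one removes it, and we obtain
\[
\limsup_{T\uparrow\infty}\Big|h_T^{-2}\log\bE\exp\Big(h_T^2\int_0^1p\cdot\D\eta^T\Big)-\frac12\int_0^1p^\top\Sigma_np\,\D t\Big|\le Cn^{-H/2}.
\]
The first term does not depend on $n$. So $\Sigma_n$ has a limit $\Sigma$, and that term converges to $\frac12\int p^\top\Sigma p\,\D t$.

For $h_T\equiv1$ this identifies the finite-dimensional limits, and~\eqref{eq:incr} gives tightness. This proves (ii). In case (iii), the G\"artner--Ellis and Dawson--G\"artner theorems give an LDP for pointwise convergence. Its rate function $\sup_p\{\int p\cdot\D\psi-\frac12\int p^\top\Sigma p\,\D t\}$, for $\psi_0=0$, is the stated one. Kolmogorov's criterion and~\eqref{eq:incr} with $q=h_T^2$ give exponential tightness in $\cW^\ell$, which completes the proof.\qed

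\subsection{A phase transition}
We now take $d=1$, the kernel~\eqref{eq:RL}, $b=0$ and $\sigma=\xi>0$, so that $Y=\xi R*\D W$ is the rough Ornstein--Uhlenbeck process. Let $\varsigma=0$, and let $f:\bR\to\bR$ be bounded with two bounded continuous derivatives. Thus $A_T=\int_0^Tf(Y_s)\D s$.

If $H=\frac12$, then $\Lambda(p)$ is the top eigenvalue of the Ornstein--Uhlenbeck generator plus $pf$. This eigenvalue is simple and isolated, so $\Lambda$ is analytic and $L$ has no affine piece, for every $\xi$.

\begin{theorem}[Phase transition]\label{thm:PT}
Let $H\in(0,\frac12)$ and $p_*\in\bR$, and let $\cM$ be the set of maximisers of $y\mapsto p_*f(y)-\frac12\kappa^2y^2$. Suppose that $f(\cM)$ contains two points $z_-<z_+$ and no point between them. Then for every $\ep\in(0,\frac{z_+-z_-}2)$ there is $\xi_0>0$ such that, for each $\xi\in(0,\xi_0)$, there is $p_c$ with $|\xi^2p_c-p_*|\le\ep$ and
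\[
\Lambda'(p_c-)\le z_-+\ep<z_+-\ep\le\Lambda'(p_c+).
\]
In particular $L$ is affine on $[z_-+\ep,z_+-\ep]$.
\end{theorem}

\begin{example}\label{ex:tanh}
The hypothesis holds for $f(y)=2+\tanh(y-2)$ and some $p_*>0$. Since $f$ is analytic and increasing, it suffices that the maximiser is not unique for some $p>0$. If it were always unique, it would move continuously from $0$ to $\infty$ with $p$. It solves $p=\kappa^2y\cosh^2(y-2)$, so the right-hand side would be injective on $(0,\infty)$. But it increases near $0$ and decreases at $y=1$.
\end{example}

The corner occurs at a fixed positive $\xi$. Rescaling the argument of $f$ shows that every rough Ornstein--Uhlenbeck process, whatever $\kappa$ and $\xi$, has such an observable.

The proof uses a periodic version of $Y$. Extend $R$ by zero to negative times and set
\[
\wY_t:=\xi\int_0^T\sum_{j\in\mathbb Z}R(t-s+jT)\,\D W_s.
\]
Let $\langle\cdot\rangle$ denote expectation under the probability with density proportional to $\exp(\xi^{-2}p\int_0^Tf(\wY_t)\D t)$. Under it, $\wY$ is stationary. The next two lemmas are proved in Appendix~\ref{app:PT}.

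\begin{lemma}[Pressure]\label{lem:pressure}
For bounded Lipschitz $F$, the limit
\[
\cP_\xi(F):=\lim_{T\uparrow\infty}\frac{\xi^2}T\log\bE\exp\Big(\xi^{-2}\int_0^TF(Y_t)\D t\Big)
\]
is unchanged when $Y$ is replaced by $\wY$. Moreover $|\cP_\xi(F)-\cP_0(F)|\le\xi\|R\|_{L^2}\operatorname{Lip}(F)$, where $\cP_0(F):=\max_y\{F(y)-\frac12\kappa^2y^2\}$.
\end{lemma}

\begin{lemma}[Infrared bound]\label{lem:IR}
Let $\alpha=H+\frac12$ and $\bar Y:=\frac1T\int_0^T\wY_t\D t$. For all $p$ and $T$,
\[
\big\langle(\wY_0-\bar Y)^2\big\rangle\le\frac{\xi^2}\pi\int_0^\infty\frac{\D\omega}{\omega^{2\alpha}+2\kappa\cos(\pi\alpha/2)\,\omega^\alpha}.
\]
The integral is finite for $0<H<\frac12$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:PT}]
Let $\Phi_\xi(p):=\cP_\xi(pf)=\xi^2\Lambda(p/\xi^2)$, a convex function. Suppose it is differentiable at $p$, with derivative $z$. By Lemma~\ref{lem:pressure} and the exponential Chebyshev inequality, $\frac1T\int_0^Tf(\wY_t)\D t\to z$ in probability under $\langle\cdot\rangle$. Lemma~\ref{lem:IR} then gives $\limsup_T\langle|f(\wY_0)-z|\rangle\le C\xi$.

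Put $G(y):=\operatorname{dist}(f(y),f(\cM))$. By Jensen's inequality, for every $\theta>0$,
\[
\operatorname{dist}(z,f(\cM))\le C\xi+\limsup_{T\uparrow\infty}\langle G(\wY_0)\rangle\le C\xi+\frac{\cP_\xi(pf+\theta G)-\cP_\xi(pf)}\theta.
\]
As $(\xi,p)\to(0,p_*)$, the right-hand side tends to $(\cP_0(p_*f+\theta G)-\cP_0(p_*f))/\theta$. This is at most $G(y_\theta)$, where $y_\theta$ attains $\cP_0(p_*f+\theta G)$. As $\theta\downarrow0$ the points $y_\theta$ accumulate only on $\cM$, so $G(y_\theta)\to0$. Hence there is $\ep'\in(0,\ep)$ such that, for small $\xi$, the derivative of $\Phi_\xi$ takes no value in $(z_-+\ep,z_+-\ep)$ on $[p_*-\ep',p_*+\ep']$.

On the other hand $\Phi_\xi\to\Phi_0$ pointwise, and $z_\pm$ are subgradients of $\Phi_0$ at $p_*$. So for small $\xi$, the derivative of $\Phi_\xi$ is at most $z_-+\ep$ to the left of $p_*-\ep'/2$, and at least $z_+-\ep$ to the right of $p_*+\ep'/2$. It is monotone and defined on a dense set, so it jumps over the whole interval at one point.
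\end{proof}

\section{Application to rough volatility}\label{sec:rvol}

\subsection{Large-maturity implied volatility}
Let $Y$ solve~\eqref{eq:intro} under {\bf H1}, {\bf H2} and {\bf H4}, and let
\[
\D S_t=S_t\,v(Y_t)\,\D B_t,\qquad S_0=1,\qquad B:=\rho\cdot W.
\]
The unit vector $\rho$ encodes the correlations. The function $v$ is Lipschitz continuous, bounded and bounded away from zero. Then $\log S=A$ with $f=-v^2/2$ and $\varsigma=v\rho^\top$. Thus $\Lambda(p)=\lim\frac1T\log\bE S_T^p$ exists, and the log-price satisfies the pathwise LDP and MDP above.

Under the share measure $\D\bP^S:=S_T\,\D\bP$, the drift $b$ becomes $b+v\sigma\rho$ and $f$ becomes $v^2/2$, so the assumptions still hold. By Theorem~\ref{thm:MDP}(i), the derivatives $k_-:=\Lambda'(0)<0$ and $k_+:=\Lambda'(1)>0$ exist. Let $\widehat\sigma(T,k)$ be the implied volatility at maturity $T$ and log-strike $k$. The following formula was known for the Heston and rough Heston models~\cite{FGS,FoJ}.

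\begin{corollary}\label{cor:smile}
The limit $\widehat\sigma_\infty(k):=\lim_{T\uparrow\infty}\widehat\sigma(T,kT)$ exists for $k\ne k_\pm$, and
\[
\widehat\sigma_\infty(k)=\begin{cases}\sqrt{2L(k)}+\sqrt{2(L(k)-k)},&k\in(k_-,k_+),\\[2pt]\big|\sqrt{2L(k)}-\sqrt{2(L(k)-k)}\big|,&k\notin[k_-,k_+].\end{cases}
\]
\end{corollary}

\begin{proof}
By Girsanov's theorem, $\Lambda(p)\ge\frac12p(p-1)\inf v^2$ for $p\notin[0,1]$. So $L$ is finite and continuous. By Corollary~\ref{cor:DV}, $A_T/T$ has the convex rate function $L(z)$ under $\bP$ and $L(z)-z$ under $\bP^S$. These vanish only at $k_-$ and $k_+$ respectively.

For $k>k_+$ and $\ep>0$, the Call price lies between $(1-\E^{-\ep T})\bP^S(A_T>(k+\ep)T)$ and $\bP^S(A_T>kT)$. It therefore decays at the exponential rate $L(k)-k$. The same argument under $\bP$ gives this rate for the Put price when $k<k_-$. For $k\in(k_-,k_+)$ it is the rate of
\[
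\bE[S_T\wedge\E^{kT}]=\bP^S(A_T\le kT)+\E^{kT}\bP(A_T>kT).
\]
In the Black--Scholes model with volatility $s$, the same holds with $L_s(k)=(k+s^2/2)^2/(2s^2)$ and $k_\pm=\pm s^2/2$. The map $s\mapsto L_s(k)$ is a monotone bijection onto $(k^+,\infty)$ from $(\sqrt{2|k|},\infty)$, and also from $(0,\sqrt{2|k|})$ if $k\neq0$. Prices are monotone in $s$. So $\widehat\sigma(T,kT)$ converges to the root of $L_s(k)=L(k)$ in the first interval if $k\in(k_-,k_+)$, and in the second otherwise.
\end{proof}

\subsection{A non-analytic smile}
Let $Y$ be the rough Ornstein--Uhlenbeck process, independent of $B$, and let $v^2(y)=2+\tanh(y-2)$.

\begin{corollary}
For every $H\in(0,\frac12)$ and all sufficiently small $\xi>0$, $\widehat\sigma_\infty$ is analytic neither on $(-\infty,k_-)$ nor on $(k_+,\infty)$. For $H=\frac12$ it is analytic on both, for every $\xi$.
\end{corollary}

\begin{proof}
Conditioning on $Y$ gives $\Lambda(p)=\Lambda^{v}(p(p-1)/2)$, where $\Lambda^v$ corresponds to $\int_0^Tv^2(Y_s)\D s$. By Theorem~\ref{thm:PT} and Example~\ref{ex:tanh}, $\Lambda^v$ has a corner at a positive point. So $\Lambda$ has a corner in $(-\infty,0)$ and another in $(1,\infty)$, and $L$ is affine on an interval in each wing. If $\widehat\sigma_\infty$ were analytic on a wing, $L(k)=L_{\widehat\sigma_\infty(k)}(k)$ would be affine on that whole wing. This is impossible because $\Lambda$ is finite everywhere. For $H=\frac12$, $\Lambda$ is analytic with $\Lambda''\ge\inf v^2>0$, so $L$ is analytic.
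\end{proof}

\appendix
\section{Technical large deviations proofs}\label{app:LDP}

\subsection{Tracking: Proof of Lemma~\ref{lem:track}}
The control~\eqref{eq:feedback} is chosen so that
\[
\D Z'-\D\hat Z=-\lambda D\,\D s+(\sigma'-\sigma)\D W.
\]
By~\eqref{eq:voc}, zero defect is then equivalent to
\begin{equation}\label{eq:D}
D=R_{\kappa+\lambda}*\big((\sigma'-\sigma)\D W\big),\qquad\sy'=\sy+D-\hat\Delta.
\end{equation}
This is an SVE for $D$ with a bounded Lipschitz random coefficient, so it has a unique solution, which is continuous and square-integrable. Each primed coefficient differs from the unprimed one by at most $C(e\wedge1)$. This gives (a).

Since $w$ is non-increasing, It\^o's isometry gives $\bM[w|D|^2]\le C\|R_{\kappa+\lambda}\|_{L^2}^2\bM[we^2]$. By~\eqref{eq:Rsmall} we can fix $\lambda$ so that the factor is at most $\frac14$. Then
\[
\bM[we^2]\le C\bM[w|\sx'-\sx|^2]+C\bM[|\hat\Delta|].
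\]
Young's inequality gives $\bM[|\hat\Delta-\Delta|]\le C\bM[|u-\hat u|]\le C\cE/M_{j+1}$, and (b) follows. Finally,
\[
(e\wedge1)^2|\hat u|^2\le M_j^2e^2+|u|^2\one_{M_j<|u|\le M_{j+1}}.
\]
So (c) follows from (a), (b), \eqref{eq:pigeon} and $M_j^2/M_{j+1}=1/J$.\qed

\subsection{Stability: Proof of Lemma~\ref{lem:stab}}
The tracking trajectory with $\sx'\equiv x$ is an $x$-trajectory, so $\bM[p\cdot z'-\frac12|u'|^2]\le\Lambda_T(x,p)$. With $\beta:=J^{-1/2}$,
\[
|u'|^2\le(1+\beta)|u|^2+2\beta^{-1}|u'-\hat u|^2,\qquad|z'-z|\le\beta+\beta^{-1}|z'-\hat z|^2+C|u-\hat u|.
\]
Now use Lemma~\ref{lem:track}(c) and $\bM[|u-\hat u|]\le\cE/J$.\qed

\subsection{Memory: Proof of Lemma~\ref{lem:mem}}
The function $\bar R(t):=\int_t^\infty|R|+(\int_t^\infty|R|^2)^{1/2}$ is bounded and tends to zero. The terms $b\,\D r+\sigma\,\D W$ contribute at most $C\bar R(s-n\lfloor s/n\rfloor)$ to $\bE|\Pi_s|$. The control at time $r$ enters $\Pi_s$ only for $s\ge n\lceil r/n\rceil$. It thus contributes at most $C\int_0^T|u_r|\bar R(n\lceil r/n\rceil-r)\D r$ to $\int_0^T|\Pi_s|\D s$. By the Cauchy--Schwarz inequality we may take $\varrho_n:=C(\frac1n\int_0^n\bar R^2)^{1/2}$.\qed

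\subsection{Bounds: Proof of Lemma~\ref{lem:bounds}}
Throughout, $n$ runs along the given sequence.

\emph{Step 1: compactness.} Let $\bar A^T_t:=\frac1T\int_0^{Tt}(f\,\D s+\varsigma\,\D W)$ along~\eqref{eq:system}. By the stochastic Fubini theorem, $(X^T,\bar A^T)$ lies in the closed set
\[
\mathcal Z:=\Big\{(\phi,\psi)\in\cW^{2\ell}:\ \psi_0=0,\ \int_0^\cdot(\phi_t-x_0)\D t=K_0*\psi\Big\}.
\]
By {\bf H2}, {\bf H3} and BDG, its increments have $q$-norm at most $C(1+\sqrt{q/T})|t-s|^{(\varpi\wedge1)/2}$. Kolmogorov's criterion with $q=T$ gives exponential tightness.

On $\mathcal Z$ define the lower semicontinuous function
\[
\mathcal I(\phi,\psi):=\sup\Big\{\int_0^1p\cdot\D\psi-\int_0^1\Lambda(\phi,p)\D t:\ p\text{ a step function}\Big\}.
\]
Since $\Lambda\le C(1+|p|^2)$, on a level set of $\mathcal I$ the path $\psi$ is absolutely continuous with $\dot\psi$ bounded in $L^2$. There $\phi=x_0+K_0*\dot\psi$, so the level sets are compact by {\bf H3}. For such $\psi$, dominated convergence extends the supremum to bounded measurable $p$. Optimising pointwise gives $\mathcal I(\phi,\psi)=\int_0^1L(\phi,\dot\psi)\D t$. Hence $I(\phi)=\inf_\psi\mathcal I(\phi,\psi)$ is a rate function.

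\emph{Step 2: upper bound.} Fix $(\phi,\psi)\in\mathcal Z$ and a step function $p$, on which constants may depend. For $\ep>0$, let $\tilde\phi$ be a step function within $\ep$ of $\phi$. Let $\mathcal B$ be the event that $(X^T,\bar A^T)$ is within $\ep$ of $(\phi,\psi)$; we may assume $\bP(\mathcal B)>0$. By Lemma~\ref{lem:ent}(ii), under $\bP(\cdot|\mathcal B)$ there is a control $u$ such that $(X^T_{\cdot/T},Y,u)$ is a trajectory with zero defect and
\[
\frac\cE2=-\frac1T\log\bP(\mathcal B),\qquad\bM[p(\cdot/T)\cdot z]=\bE\Big[\int_0^1p\cdot\D\bar A^T\,\Big|\,\mathcal B\Big]\ge\int_0^1p\cdot\D\psi-C\ep.
\]
Its restriction to a block $[kn,(k+1)n]$ is a trajectory of length $n$ with defect $\Pi$. Apply Lemma~\ref{lem:stab} on each complete block where $p(\cdot/T)$ and $\tilde\phi(\cdot/T)$ are constant. There are boundedly many other blocks, and on them $p\cdot z-\frac12|u|^2\le C$. Summing and using Lemma~\ref{lem:mem},
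\[
\int_0^1p\cdot\D\psi-C\ep-\frac\cE2\le\int_0^1\Lambda_n(\tilde\phi,p)\D t+(1+\cE)\big(CJ^{-1/2}+C_J(\ep^2+\varrho_n)\big)+O(n/T).
\]
Let $T\uparrow\infty$, $n\uparrow\infty$, $\ep\downarrow0$ and $J\uparrow\infty$, in this order, and then optimise over $p$. We obtain
\[
\lim_{\ep\downarrow0}\limsup_{T\uparrow\infty}\frac1T\log\bP(\mathcal B)\le-\mathcal I(\phi,\psi).
\]
With exponential tightness, this gives the upper bound on closed sets for the pair, and hence for $X^T$.

\emph{Step 3: a reference trajectory.} Let $\phi=x_0+K_0*\zeta$ with $I_0:=\int_0^1L(\phi,\zeta)\D t<\infty$. Constants may now depend on $I_0$. Let $\mathcal S_n(x)$ be the set of pairs $(\bM[z],\cE/2)$ of $x$-trajectories on $[0,n]$. It is convex, since one can choose between two trajectories by tossing a coin at time zero. By~\eqref{eq:control} and the minimax theorem, for $r>0$,
\[
L^r_n(x,z):=\sup_{|p|\le r}\{p\cdot z-\Lambda_n(x,p)\}=\inf\big\{c+r|z-z'|:\ (z',c)\in\mathcal S_n(x)\big\}.
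\]
Fix $\ep\in(0,1)$ and $r:=2(I_0+1)/\ep$. The function $L_n^r$ is $r$-Lipschitz in $z$, and $\Lambda_n\to\Lambda$ locally uniformly. So there are step functions $\tilde\phi$ and $\zeta'$, with $\sup|\tilde\phi-\phi|\le\ep$ and $\|\zeta'-\zeta\|_{L^1}\le\ep/2$, such that $\int_0^1L_n^r(\tilde\phi,\zeta')\D t<I_0+\ep$ for all large $n$. Choosing near-minimisers on each step gives step functions $(\tilde\zeta_t,c_t)\in\mathcal S_n(\tilde\phi_t)$ with
\[
\int_0^1c_t\D t<I_0+\ep,\qquad\|\tilde\zeta-\zeta\|_{L^1}\le\ep.
\]
Fix an associated trajectory of length $n$ for each step. On each block $[kn,(k+1)n)\cap[0,T]$, run an independent copy of the one for the step containing $kn/T$. The result is a trajectory $(\sx,\sy,u)$ on $[0,T]$ with defect $-\Pi$. By the law of large numbers, as $T\uparrow\infty$,
\[
\frac1T\int_0^T|u_s|^2\D s\to2\int_0^1c_t\D t,\qquad\frac1T\int_0^{Tt}z_s\D s\to\int_0^t\tilde\zeta_s\D s\qquad\text{in }L^1(\Omega).
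\]
Switch $u$ off when $\int|u|^2$ reaches $(2I_0+3)T$, leaving $\sy$ unchanged. This changes $u$, $z$ and $\Delta$ by $o(1)$ in the norm $\bM[|\cdot|^2]^{1/2}$. Hence $\bM[|\Delta|]\le C\varrho_n+o(1)$ and $\cE\le2(I_0+\ep)+o(1)$.

Now $z_{T\cdot}$ is almost surely bounded in $L^2[0,1]$ by a constant, and tends weakly to $\tilde\zeta$ in probability. Convolution with $K_0$ is compact on $L^2$ and bounded from $L^1$ to $L^2$. Fix $J$ and put $\hat X:=x_0+K_0*\hat z_{T\cdot}$. Since $\|(z-\hat z)_{T\cdot}\|_{L^1}\le C/M_{j+1}$,
\begin{equation}\label{eq:hatX}
\bM\big[|\hat X_{\cdot/T}-\sx|^2\big]\le C(\ep^2+1/M_{j+1})+o(1).
\end{equation}

\emph{Step 4: lower bound.} Let $(X',\sy')$ solve~\eqref{eq:system} driven by $W+\int u'$, with $u'$ given by~\eqref{eq:feedback} and $\sx':=X'_{\cdot/T}$. The equation for $(X',D)$ has locally Lipschitz coefficients of linear growth, because $\hat u$ is bounded, so the solution exists.

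The difference $X'-\hat X$ equals $K_0*(z'-\hat z)_{T\cdot}$ plus a stochastic integral with second moment $O(1/T)$. By Lemma~\ref{lem:track}(a), the Cauchy--Schwarz inequality and the almost sure bound on $\int|u|^2$,
\[
\big|\big(K_0*(z'-\hat z)_{T\cdot}\big)_t\big|^2\le C\int_0^t|K_0(t-s)|^2e_{Ts}^2\,\D s.
\]
With the weight $w_s:=\E^{-\nu s/T}$, this gives
\[
\bM\big[w|\sx'-\hat X_{\cdot/T}|^2\big]\le C\,\bM[we^2]\int_0^1\E^{-\nu t}|K_0(t)|^2\D t+o(1).
\]
Insert Lemma~\ref{lem:track}(b) and~\eqref{eq:hatX}. Choose $\nu$ large, independently of $J,\ep,n,T$, to absorb the term in $\sx'-\hat X_{\cdot/T}$. We get
\[
\bM[|\sx'-\sx|^2]\le C(\ep^2+\varrho_n+1/M_{j+1})+o(1),
\]
and then, by Lemma~\ref{lem:track}(c),
\[
\bM[|u'-\hat u|^2]\le C_J(\ep^2+\varrho_n)+C/J+o(1).
\]
Take the limits in the same order as in Step 2. Then $\bE\|X'-\phi\|_{L^2}^2\to0$ and $\limsup\frac12\bM[|u'|^2]\le I_0$. For any $L^2$-ball $O$ around $\phi$, Lemma~\ref{lem:ent}(i) and the entropy inequality give
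\[
-\log\bP(X^T\in O)\le\frac{\frac T2\bM[|u'|^2]+\log2}{\bP(X'\in O)}.
\]
Hence $\liminf_T\frac1T\log\bP(X^T\in O)\ge-I_0$. The $L^2$ and uniform topologies agree on compact subsets of $\cW^\ell$, so exponential tightness extends this to uniform neighbourhoods of $\phi$.\qed

\section{Technical moderate deviations proofs}\label{app:MDP}

We use the exponents $\gamma_1:=H/2$, $\gamma_2:=3H/4$ and $\gamma_0:=1+H/2$. They satisfy $\gamma_1<\gamma_2<H<\gamma_*<\gamma_0<1+H$. Constants may depend on $n$, but not on $N$ or on the inputs.

\subsection{Weighted tracking}

\begin{lemma}\label{lem:wtrack}
Let $g,\delta\in E$. There are a control $u$ and a deterministic function $\chi$ with the following property. Let $(g'_k)$ be the chain started at $g$ and driven by $W+\int u$, and let $(g'_k+\delta_k)$ be the chain started at $g+\delta$ and driven by $W$. Then for all $\gamma\in[0,\gamma_0]$,
\[
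\bE|u|_\gamma^2\le C|\delta|_\gamma^2,\qquad\|\delta_k(t)\|_2\le\chi(k+t),\qquad|\chi|_\gamma\le C|\delta|_\gamma.
\]
\end{lemma}

\begin{proof}
Unprimed quantities refer to $Y^{g+\delta}$ and primed ones to the controlled solution $Y'$. Take
\[
u:=(\sigma')^+(b-b'-\lambda D),\qquad D:=R*(\D Z'-\D Z).
\]
As in~\eqref{eq:D}, $D=R_{\kappa+\lambda}*((\sigma'-\sigma)\D W)$ and $Y'-Y^{g+\delta}=D-\delta$. The weight $(1+t)^\gamma$ is submultiplicative, so on every bounded interval
\[
\bE|D|_\gamma^2\le C|R_{\kappa+\lambda}|_{\gamma_0}^2\big(\bE|D|_\gamma^2+|\delta|_\gamma^2\big).
\]
By {\bf H4}, $|R|_{\gamma_0}<\infty$. By~\eqref{eq:Rsmall} we can therefore fix $\lambda$ so that $\bE|D|_\gamma^2\le|\delta|_\gamma^2$. This bounds $u$.

Let $h(t):=\|D_t\|_2+|\delta(t)|$. Since $\delta_k(t)=\delta(k+t)-\int_0^kR(k+t-r)(\D Z'_r-\D Z_r)$, we may take
\[
\chi:=|\delta|+C|R|*h+C(|R|^2*h^2)^{1/2}.
\]
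The last term has norm at most $C|R|_\gamma|h|_\gamma$. For $\gamma\le\gamma_*$ the middle term has norm at most $C|h|_\gamma$, because $(1+t)^{\gamma_*}R(t)$ is integrable. For $\gamma\ge\gamma_*$, use $(1+t)^\gamma\le C(1+s)^\gamma+C(1+t-s)^\gamma$ to bound its norm by $C\|R\|_{L^1}|h|_\gamma+C|R|_\gamma\|h\|_{L^1}\le C|h|_\gamma$.
\end{proof}

As $\gamma_*>\frac12$, the lemma and the Cauchy--Schwarz inequality give, for $l\ge1$,
\begin{equation}\label{eq:deltak}
\sum_{k\ge0}\bE\|\delta_k\|_{L^2[0,n]}\le C|\delta|_{\gamma_*},\qquad\bE|\delta_l|_{\gamma_0}\le C|\delta|_{\gamma_0},\qquad\bE|\delta_l|_{\gamma_1}\le Cl^{-H/4}|\delta|_{\gamma_2}.
\end{equation}

\subsection{Summable response: Proof of Proposition~\ref{prop:response}}
Fix $N$. For a parameter $a\ge1$ to be chosen, set
\[
[\delta]:=|\delta|_{\gamma_0}+a|\delta|_{\gamma_1}.
\]
Let $\Theta\ge1$ be the smallest number such that every $U\in\cU_{n,N}$ is $\Theta$-Lipschitz for $[\,\cdot\,]$. It is finite by Gronwall's lemma. With $\sM$ as in~\eqref{eq:Doob}, let $\mathsf s(k)$ be the supremum of $\sd(\sM_k)$ over all inputs and all $(\varphi_i)$. It is non-decreasing in $k$. By the Markov property it also bounds the conditional standard deviation of any increment of $\sM$ over $k$ steps.

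We bound $\Theta$ in terms of $\mathsf s$, and $\mathsf s$ in terms of $\Theta$ with a small factor. In Steps 1--3 no constant depends on $a$.

\emph{Step 1: response is bounded by fluctuations.} We claim that
\begin{equation}\label{eq:FR}
|U(g+\delta)-U(g)|\le C|\delta|_{\gamma_*}+C\sum_{j\ge0}\mathsf s(2^j)\inf_{\gamma\in[0,\gamma_0]}2^{-j\gamma}|\delta|_\gamma.
\end{equation}
Let $F'$ and $\sM'$ be $F$ and $\sM$ evaluated on the chain $(g'_k)$ of Lemma~\ref{lem:wtrack}. By~\eqref{eq:deltak}, $|U(g+\delta)-\bE F'|\le C|\delta|_{\gamma_*}$. With $t_j:=2^j-1$,
\[
\bE F'-U(g)=\sum_j\bE\big[\sM'_{t_{j+1}}-\sM'_{t_j}\big].
\]
If $\Psi$ is bounded with $P$-mean zero, then
\[
\Big|\int\Psi\,\D Q\Big|\le2\|\Psi\|_{L^2(P)}\Ent(Q|P)^{1/2}+\sup|\Psi|\,\Ent(Q|P).
\]
Indeed, with $r:=(\D Q/\D P)^{1/2}$ one has $r^2-1=2(r-1)+(r-1)^2$ and $\int(r-1)^2\D P\le\Ent(Q|P)$. Apply this conditionally on $\cF_{t_j}$, with Lemma~\ref{lem:ent}(i). The $j$-th term above is at most $2\mathsf s(2^j)\epsilon_j+\sup|F|\,\epsilon_j^2$ in absolute value, where
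\[
\epsilon_j^2:=\bE\int_{t_j}^{t_{j+1}}|u_s|^2\D s\le C4^{-j\gamma}|\delta|_\gamma^2.
\]
This proves~\eqref{eq:FR} up to an extra term $C\sup|F|\,|\delta|_0^2$. Cut the segment from $g$ to $g+\delta$ into $i$ equal pieces and let $i\uparrow\infty$. The quadratic term disappears.

\emph{Step 2: a crude bound on fluctuations.} Compare $\sM_k$ with the number obtained from~\eqref{eq:Doob} by replacing each $g_i$ with $g(i+\cdot)$. The difference is at most $\sum_{i<k}|\tilde g_i|_0+\Theta[\tilde g_k]$. Since $\gamma_1<H$ and $\gamma_0-H<1$, \eqref{eq:moments} shows that
\begin{equation}\label{eq:crude}
\sM_k-\sM_0\ \text{ is }\ C\Theta(k+a)\text{-sub-Gaussian},\qquad\text{so}\qquad\mathsf s(k)\le C\Theta(k+a).
\end{equation}

\emph{Step 3: an improvement at bounded times.} We claim that for every $k$ and $\ep>0$ there is $a$, independent of $N$, such that
\begin{equation}\label{eq:fine}
\mathsf s(k)\le\ep\Theta a.
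\end{equation}
The point is that the bound in~\eqref{eq:crude} hardly grows up to time $a$. So $\sM$ is almost constant on some long block, and this forces it to be almost deterministic at the start of that block.

Let $1\le l\le a$ and $\Psi:=(\sM_l-\sM_0)/(\Theta a)$, for the input $g$. By~\eqref{eq:crude}, for $\theta>0$,
\[
\log\bE\,\E^{\theta|\Psi|}\le\theta\,\bE\big[|\Psi|\E^{\theta|\Psi|}\big]\le\theta C_\theta\|\Psi\|_2.
\]
The entropy inequality and Lemma~\ref{lem:wtrack} then give
\[
\frac{|\bE\sM'_l-U(g)|}{\Theta a}\le\frac C\theta|\delta|_0^2+C_\theta\|\Psi\|_2.
\]
Moreover $|U(g+\delta)-\bE\sM'_l|\le C|\delta|_{\gamma_*}+\Theta\,\bE[\delta_l]$. Using~\eqref{eq:deltak}, we obtain
\begin{equation}\label{eq:Harnack}
\frac{|U(g+\delta)-U(g)|}{\Theta a}\le C\Big(\frac{|\delta|_{\gamma_0}}a+\frac{|\delta|_{\gamma_2}}{l^{H/4}}+\frac{|\delta|_0^2}\theta\Big)+C_\theta\frac{\sd(\sM_l)}{\Theta a}.
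\end{equation}
Apply this to $U^{(i)}$, with $g_i$ in place of $g$ and an independent copy of $g_i$ in place of $g+\delta$. Take $L^2$ norms and use~\eqref{eq:moments}. The sum $\sum_{i'<i}\varphi_{i'}(g_{i'})$ has standard deviation at most $Ci$, so
\[
\frac{\sd(\sM_i)}{\Theta a}\le C\Big(\frac ia+l^{-H/4}+\frac1\theta\Big)+C_\theta\frac{\|\sM_{i+l}-\sM_i\|_2}{\Theta a}.
\]
Suppose that $(J+1)l\le a$. By orthogonality of martingale increments and~\eqref{eq:crude}, there is $i\in\{l,2l,\dots,Jl\}$ with $\|\sM_{i+l}-\sM_i\|_2\le C\Theta aJ^{-1/2}$. If $l\ge k$, then $\sd(\sM_k)\le\sd(\sM_i)$, whence
\[
\frac{\mathsf s(k)}{\Theta a}\le C\Big(\frac{Jl}a+l^{-H/4}+\frac1\theta\Big)+C_\theta J^{-1/2}.
\]
Choose $\theta$, $l$, $J$ and $a$ large, in this order, to get~\eqref{eq:fine}.

\emph{Step 4: conclusion.} By~\eqref{eq:crude}, the $j$-th term of the sum in~\eqref{eq:FR} is at most
\[
C\Theta\big(2^j2^{-j\gamma_0}|\delta|_{\gamma_0}+a2^{-j\gamma_1}|\delta|_{\gamma_1}\big)=C\Theta2^{-jH/2}[\delta].
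\]
The terms with $j\le j_0$ also add up to at most $C\mathsf s(2^{j_0})|\delta|_{\gamma_1}$. Therefore
\[
\Theta\le C+C\frac{\mathsf s(2^{j_0})}a+C2^{-j_0H/2}\Theta.
\]
Fix $j_0$ so that the last term is at most $\Theta/4$. By~\eqref{eq:fine}, fix $a$ so that the middle term is also at most $\Theta/4$. Then $\Theta\le C$, uniformly in $N$.

By~\eqref{eq:crude}, $\mathsf s(1)\le C$, so $\mathsf s(k)\le C\sqrt k$ by orthogonality. Taking $\gamma=\gamma_*>\frac12$ in~\eqref{eq:FR} finishes the proof.\qed

\section{Technical proofs for the phase transition}\label{app:PT}

\subsection{Pressure: Proof of Lemma~\ref{lem:pressure}}
The limit exists by Theorem~\ref{thm:LDP}. For $t\in[0,T]$,
\[
\wY_t-Y_t=\xi\int_0^T\sum_{j\ge1}R(t-s+jT)\D W_s.
\]
This has standard deviation at most $\xi(\int_t^\infty R^2)^{1/2}+CT^{-1-H}$, so $\Xi:=\int_0^T|\wY_t-Y_t|\D t$ has mean $o(T)$. Also $\Xi$ is Lipschitz in Cameron--Martin directions, with squared constant at most $\xi^2\int_0^T(\int_s^\infty R)^2\D s=O(1)$. Gaussian concentration gives $\log\bE\,\E^{c\Xi}=o(T)$ for every $c>0$. The first claim follows from H\"older's inequality with an exponent close to one.

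After rescaling the control, \eqref{eq:control} reads
\[
\cP_\xi(F)=\lim_{T\uparrow\infty}\sup_u\bM\big[F(R*u+\xi R*\D W)-\tfrac12u^2\big].
\]
Removing $\xi R*\D W$ changes this by at most $\xi\|R\|_{L^2}\operatorname{Lip}(F)$. Here $\int_0^\infty R=1/\kappa$, so $\|u\|_{L^2}\ge\kappa\|R*u\|_{L^2}$, and the remaining supremum is at most $\cP_0(F)$. Constant controls $u=\kappa y$ attain this value in the limit.\qed

\subsection{Infrared bound: Proof of Lemma~\ref{lem:IR}}
We first check reflection positivity. Since $R$ is completely monotone, $\xi^2\int_0^\infty R(s)R(s+|t|)\D s=\int\E^{-r|t|}\nu(\D r)$ for a positive measure $\nu$ on $(0,\infty)$. The covariance of $\wY$ is the periodisation of this function. So for $s,t\in[0,T/2]$,
\[
\bE[\wY_s\wY_{-t}]=\int\frac{\E^{-r(s+t)}+\E^{-r(T-s-t)}}{1-\E^{-rT}}\,\nu(\D r),
\]
which is a positive semi-definite kernel. So is $\bE[\wY_s\wY_t]-\bE[\wY_s\wY_{-t}]$, being the covariance of $(\wY_t-\wY_{-t})/\sqrt2$.

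It follows that $(\wY_t,\wY_{-t})_{t\le T/2}$ has the law of $(G+G',G+G'')$, where $G,G',G''$ are independent Gaussian processes and $G',G''$ have the same law. The two halves of the circle are thus independent and identically distributed given $G$, and the weight defining $\langle\cdot\rangle$ factorises over them. Put
\[
w(y):=\kappa^2y-pf'(y).
\]
Then $\langle w(\wY_t)w(\wY_{-t})\rangle\ge0$ for $t\le T/2$, and by stationarity
\begin{equation}\label{eq:RP}
\langle w(\wY_0)w(\wY_t)\rangle\ge0\qquad\text{for all }t.
\end{equation}

Let $\mathsf e$ be an element of the real orthonormal Fourier basis of $L^2[0,T]$, with frequency $\omega\ge0$. Set $y_{\mathsf e}:=\int_0^T\wY\mathsf e$ and $w_{\mathsf e}:=\int_0^Tw(\wY)\mathsf e$, and write $w_0$ for the constant mode. Under $\bP$ the $y_{\mathsf e}$ are independent centred Gaussian variables with variance
\[
\frac{\xi^2}{|(\mathrm i\omega)^\alpha+\kappa|^2}=\frac{\xi^2}{\kappa^2+\Psi},\qquad\Psi=\Psi(\omega):=\omega^{2\alpha}+2\kappa\cos(\pi\alpha/2)\omega^\alpha.
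\]
Gaussian integration by parts in $y_{\mathsf e}$ gives
\[
\big\langle(\Psi y_{\mathsf e}+w_{\mathsf e})(\Psi y_{\mathsf e}-w_{\mathsf e})\big\rangle=\xi^2\big\langle\partial_{y_{\mathsf e}}(\Psi y_{\mathsf e}-w_{\mathsf e})\big\rangle=\xi^2\Psi-\xi^2\langle w'(\wY_0)\rangle.
\]
For $\omega=0$ this says $\langle w_0^2\rangle=\xi^2\langle w'(\wY_0)\rangle$. Hence
\[
\Psi^2\langle y_{\mathsf e}^2\rangle=\xi^2\Psi+\langle w_{\mathsf e}^2\rangle-\langle w_0^2\rangle.
\]
By~\eqref{eq:RP}, $\langle w_{\mathsf e}^2\rangle=\int_0^T\langle w(\wY_0)w(\wY_t)\rangle\cos(\omega t)\D t\le\langle w_0^2\rangle$. Thus $\langle y_{\mathsf e}^2\rangle\le\xi^2/\Psi(\omega)$ for $\omega>0$. By stationarity, Parseval's identity and the monotonicity of $\Psi$,
\[
\big\langle(\wY_0-\bar Y)^2\big\rangle\le\frac{2\xi^2}T\sum_{j\ge1}\frac1{\Psi(2\pi j/T)}\le\frac{\xi^2}\pi\int_0^\infty\frac{\D\omega}{\Psi(\omega)}.
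\]
The integral converges at infinity because $\alpha>\frac12$, and at zero because $\alpha<1$.\qed

\begin{thebibliography}{99}
\bibitem{ALP} E.~Abi Jaber, M.~Larsson and S.~Pulido. Affine Volterra processes. \emph{Annals of Applied Probability}, 29, 2019.
\bibitem{BBCF} L.~A. Bianchi, S.~Bonaccorsi, O.~Ca\~nadas and M.~Friesen. Limit theorems for stochastic Volterra processes. Preprint, 2025.
\bibitem{BC} M.~Biskup and L.~Chayes. Rigorous analysis of discontinuous phase transitions via mean-field bounds. \emph{Communications in Mathematical Physics}, 238, 2003.
\bibitem{BD} M.~Bou\'e and P.~Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Annals of Probability}, 26, 1998.
\bibitem{DMPU} J.~Dedecker, F.~Merlev\`ede, M.~Peligrad and S.~Utev. Moderate deviations for stationary sequences of bounded random variables. \emph{Annales de l'IHP Probabilit\'es et Statistiques}, 45, 2009.
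\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 1998.
\bibitem{DV75} M.~D. Donsker and S.~R.~S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Communications on Pure and Applied Mathematics}, 28, 1975.
\bibitem{DV85} M.~D. Donsker and S.~R.~S. Varadhan. Large deviations for stationary Gaussian processes. \emph{Communications in Mathematical Physics}, 97, 1985.
\bibitem{DS} P.~Dupuis and K.~Spiliopoulos. Large deviations for multiscale diffusions via weak convergence methods. \emph{Stochastic Processes and their Applications}, 122, 2012.
\bibitem{Dyson} F.~J. Dyson. Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Communications in Mathematical Physics}, 12, 1969.
\bibitem{ER} O.~El Euch and M.~Rosenbaum. The characteristic function of rough Heston models. \emph{Mathematical Finance}, 29, 2019.
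\bibitem{FFK} J.~Feng, J.-P. Fouque and R.~Kumar. Small-time asymptotics for fast mean-reverting stochastic volatility models. \emph{Annals of Applied Probability}, 22, 2012.
\bibitem{Fol} H.~F\"ollmer. Time reversal on Wiener space. In \emph{Lecture Notes in Mathematics} 1158, Springer, 1986.
\bibitem{FGS} M.~Forde, S.~Gerhold and B.~Smith. Small-time, large-time, and $H\to0$ asymptotics for the rough Heston model. \emph{Mathematical Finance}, 31, 2021.
\bibitem{FoJ} M.~Forde and A.~Jacquier. The large-maturity smile for the Heston model. \emph{Finance and Stochastics}, 15, 2011.
\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, 1984.
\bibitem{FJ} M.~Friesen and P.~Jin. Volterra square-root process: stationarity and regularity of the law. \emph{Annals of Applied Probability}, 34, 2024.
\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H. Lieb and B.~Simon. Phase transitions and reflection positivity, I. \emph{Communications in Mathematical Physics}, 62, 1978.
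\bibitem{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. \emph{Communications in Mathematical Physics}, 50, 1976.
\bibitem{GG} S.~Gailus and I.~Gasteratos. Large deviations of slow-fast systems driven by fractional Brownian motion. \emph{Electronic Journal of Probability}, 2025.
\bibitem{GJR} J.~Gatheral, T.~Jaisson and M.~Rosenbaum. Volatility is rough. \emph{Quantitative Finance}, 18, 2018.
\bibitem{GLS} G.~Gripenberg, S.-O. Londen and O.~Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.
\bibitem{HMS} M.~Hairer, J.~C. Mattingly and M.~Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. \emph{Probability Theory and Related Fields}, 149, 2011.
\bibitem{Ham24} Y.~Hamaguchi. Markovian lifting and asymptotic log-Harnack inequality for stochastic Volterra integral equations. \emph{Stochastic Processes and their Applications}, 178, 2024.
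\bibitem{Ham26} Y.~Hamaguchi. Exponential ergodicity and finite-dimensional approximation for Markovian lifts of stochastic Volterra equations. Preprint, arXiv:2603.03268, 2026.
\bibitem{JP} A.~Jacquier and A.~Pannier. Large and moderate deviations for stochastic Volterra systems. \emph{Stochastic Processes and their Applications}, 149, 2022.
\bibitem{JPS} A.~Jacquier, A.~Pannier and K.~Spiliopoulos. On the large-time behaviour of affine Volterra processes. arXiv:2204.05270, 2022.
\bibitem{JO} A.~Johansson and A.~\"Oberg. Square summability of variations of $g$-functions and uniqueness of $g$-measures. \emph{Mathematical Research Letters}, 10, 2003.
\bibitem{Leh} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Annales de l'IHP Probabilit\'es et Statistiques}, 49, 2013.
\bibitem{LS} X.-M. Li and J.~Sieber. Slow-fast systems with fractional environment and dynamics. \emph{Annals of Applied Probability}, 32, 2022.
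\bibitem{OS} H.~Osada and H.~Spohn. Gibbs measures relative to Brownian motion. \emph{Annals of Probability}, 27, 1999.
\bibitem{Ver} A.~Yu. Veretennikov. On large deviations for SDEs with small diffusion and averaging. \emph{Stochastic Processes and their Applications}, 89, 2000.
\bibitem{Wu} L.~Wu. Moderate deviations of dependent random variables related to CLT. \emph{Annals of Probability}, 23, 1995.
\bibitem{Zhang} X.~Zhang. Euler schemes and large deviations for stochastic Volterra equations with singular kernels. \emph{Journal of Differential Equations}, 244, 2008.
\bibitem{Zhu} L.~Zhu. Process-level large deviations for nonlinear Hawkes point processes. \emph{Annales de l'IHP Probabilit\'es et Statistiques}, 50, 2014.
\end{thebibliography}

\end{document}
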